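\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Rs}{R_{\star}}
\newcommand{\eps}{\epsilon}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\title{The third-order phase transition in the constrained Coulomb gas, one charge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Coulomb gas in $\R^d$, held by a radial potential and enclosed in a ball, has a third-order phase transition when the wall meets the edge of the gas. We give a short, self-contained proof of this theorem of Cunden, Facchi, Ligab\`o and Vivo. The free energy is reduced to the minimisation of an explicit function of one real variable, and the transition follows by calculus. The proof starts from the $N$-particle partition function. It uses no equilibrium measure, no Euler--Lagrange conditions and no large deviation principle.
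\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the free energy needed to compress a gas of repelling charges. A large number of such charges in an isotropic trap fill a ball of some radius $\Rs$. A spherical wall of radius $R>\Rs$ does not affect them (\emph{pulled phase}), whereas a wall of radius $R<\Rs$ raises the free energy by an amount $F_d(R)>0$ (\emph{pushed phase}). The order of the transition is determined by the rate at which $F_d(R)$ vanishes as $R\uparrow\Rs$.

For eigenvalues of random matrices the rate is typically cubic~\cite{Cunden16,Dean08,Majumdar14}. Cunden, Facchi, Ligab\`o and Vivo~\cite{CFLV17} found the same exponent for Coulomb gases in every dimension, together with a closed formula for $F_d$. Their proof first imports the general theory of mean field limits~\cite{Chafai14}: the free energy converges to the minimum of a functional on probability measures, and the minimiser is unique and characterised by Euler--Lagrange conditions. They then propose a constrained minimiser on electrostatic grounds, verify the conditions, and compute its energy. In later work~\cite{CFLV18,CFLV19} they wrote $F_d$ as the integral of a square, which makes the order of the transition evident. They also explained this formula by a heuristic computation of the pressure that the minimiser exerts on the wall. Recent studies of Riesz gases and of flat walls~\cite{BFMS26,Frank26} are likewise based on the equilibrium measure.

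How much of this theory does the theorem need? We show that the mean value property of the Coulomb potential and the positivity of the Gaussian kernel are enough. Think of building the gas from the centre outwards. When a fraction $t$ of the charge is in place, the next particle, at radius $r$, feels the potential $t\varphi_d(r)+v(r)$, where $\varphi_d$ is the Coulomb potential and $v$ is the trap. It settles at the best radius that the wall allows. This suggests that the free energy is
\begin{equation}\label{eq:idea}
\int_0^1\min_{r\le R}\,\bigl[t\varphi_d(r)+v(r)\bigr]\,\de t .
\end{equation}
We prove~\eqref{eq:idea} by two inequalities at finite $N$, each obtained from an average over rotations. The formula for $F_d$ then takes two lines. Thus both the imported limit theorem and the solution of the variational problem drop out of the proof. For a reader who prefers to grant the general theory, as in~\cite{CFLV17}, formula~\eqref{eq:idea} follows from a single identity, given at the end of Section~\ref{sec:proof}.

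Several ingredients are borrowed. In the plane at $\beta=2$, formula~\eqref{eq:idea} is known from the exact solution~\cite{Allard25,BKS23}, and this is the closest precedent for our argument. Varying the total charge is a method of Buyarov and Rakhmanov~\cite{Buyarov99}. Jensen's inequality is combined with spherical means in the isotropic averaging of Lebl\'e and Thoma~\cite{Leble21,Thoma22}. Bounding a Coulomb energy by regularisation and positivity goes back to Onsager~\cite{Onsager39}, and the Gaussian representation of the kernel is classical (see~\cite{Chafai14,CFLV17}). The deduction of the order of the transition from the integral of a square is taken from~\cite{CFLV18}. Our contribution is the direct proof of~\eqref{eq:idea}, in all dimensions and at all temperatures, and its use for the constrained gas.

Section~\ref{sec:examples} recalls two solvable cases as motivation. Section~\ref{sec:main} sets up the model, states the theorem and deduces the transition from the formula for $F_d$. That formula is proved in Section~\ref{sec:proof} and specialised to the quadratic trap in Section~\ref{sec:jellium}. We close with some remarks on the scope of the method.

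\section{Examples of Coulomb gases that reduce to one particle}\label{sec:examples}

In two familiar cases the interaction can be replaced exactly by one-body terms. Neither case is used in the proof.
\begin{enumerate}
\item[(i)] On the line, if $x_1\le\dots\le x_N$, the Coulomb energy is
\[
-\sum_{i<j}|x_i-x_j|=-\sum_k(2k-N-1)\,x_k .
\]
The force on a particle depends only on its rank. This identity underlies Baxter's solution~\cite{Baxter63} and the analysis of a hard wall by Dhar \emph{et al.}~\cite{Dhar17}.

\item[(ii)] In the plane $\R^2\simeq\mathbb{C}$ at $\beta=2$, the orthogonality of the monomials gives
\begin{equation}\label{eq:kostlan}
\int_{|x_k|\le R}\prod_{i<j}|x_i-x_j|^2\prod_{k=1}^N\e^{-2Nv(|x_k|)}\,\de x_k
=N!\prod_{k=0}^{N-1}\int_{|x|\le R}|x|^{2k}\e^{-2Nv(|x|)}\,\de x ,
\end{equation}
see~\cite{BKS23,Kostlan92}. Laplace's method, applied to each factor with $t=k/N$, leads to~\eqref{eq:idea}.
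\end{enumerate}
We shall see that~\eqref{eq:kostlan}, without the factor $N!$, survives as an inequality for all $d$ and $\beta$, and that this inequality is sharp to leading order.

\section{Excess free energy and third-order phase transition}\label{sec:main}

\subsection{The model}

Fix $d\ge1$ and $\beta>0$. The Coulomb potential in $\R^d$ is $\Phi_d(x)=\varphi_d(|x|)$, where
\[
\varphi_d(r)=\frac{r^{2-d}}{d-2}\quad(d\ne2),\qquad \varphi_2(r)=-\log r ,
\]
and $\varphi_d(0)$ is defined as the limit. In all dimensions $\varphi_d'(r)=-r^{1-d}<0$, and $\Phi_d$ is harmonic away from the origin. In a radial trap $V(x)=v(|x|)$, the energy of $N$ charges and their partition function in the ball $B_R=\{x\in\R^d:|x|\le R\}$ are
\[
E_d=\sum_{i<j}\Phi_d(x_i-x_j)+N\sum_kV(x_k),\qquad
\ZZ_{N,\beta}(R)=\int_{B_R^N}\e^{-\beta E_d}\,\de x_1\cdots\de x_N .
\]
We allow $R=\infty$, which is the unconstrained gas. The \emph{excess free energy} is
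\begin{equation}\label{eq:defF}
F_d(R)=-\lim_{N\to\infty}\frac1{\beta N^2}\log\frac{\ZZ_{N,\beta}(R)}{\ZZ_{N,\beta}(\infty)} .
\end{equation}
The ratio is the probability that the unconstrained gas lies in $B_R$, so $F_d$ is also a large deviation function.

We work under the hypotheses of~\cite{CFLV17}. These consist of the coercivity conditions\footnote{The modulus is not printed in~\cite{CFLV17}. It must be understood for $d\le2$, where $\Phi_d$ tends to $-\infty$ and the two conditions would otherwise be incompatible.}
\begin{equation}\label{eq:coercive}
\int_{\R^d}\e^{-V(x)}\,\de x<\infty,\qquad\lim_{|x|\to\infty}\frac{V(x)}{|\Phi_d(x)|}=+\infty ,
\end{equation}
and of the following assumptions.

\paragraph{Assumptions A-1.} The function $v$ is $C^3$ on $[0,\infty)$, and both $v$ and
\[
q(r)=r^{d-1}v'(r)
\]
are strictly increasing.

\medskip
Since $v$ is increasing and $\e^{-V}$ is integrable, $v(r)\to\infty$. Adding a constant to $v$ does not change $F_d$, so we may assume that
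\begin{equation}\label{eq:growth}
v\ge0,\qquad\int_{\R^d}\e^{-V(x)}\,\de x<\infty,\qquad\lim_{r\to\infty}\frac{v(r)}{1+|\varphi_d(r)|}=+\infty .
\end{equation}
In particular $v+\varphi_d\to+\infty$. The derivative of this function is $(q-1)r^{1-d}$, so $q$ eventually exceeds $1$. The critical radius $\Rs$ is the positive solution of\footnote{For $d\ge2$ it exists because $q(0)=0$. For $d=1$ its existence means $v'(0)<1$, which is implicit in~\cite{CFLV17}. If $d=1$ and $v'(0)\ge1$, the proof below gives $F_1\equiv0$.}
\[
q(\Rs)=1 .
\]

\subsection{Thermodynamic limit and main result}

For $0<t<1$ and $0<R\le\infty$, define
\[
w_t(r)=t\varphi_d(r)+v(r),\qquad h_R(t)=\min_{x\in B_R}w_t(|x|) .
\]
By~\eqref{eq:growth}, the minimum exists and is a bounded concave function of $t$. The precise form of~\eqref{eq:idea} is the following.

\begin{prop}
If $v$ is continuous and satisfies~\eqref{eq:growth}, then for $0<R\le\infty$,
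\begin{equation}\label{eq:free}
-\lim_{N\to\infty}\frac1{\beta N^2}\log\ZZ_{N,\beta}(R)=\int_0^1h_R(t)\,\de t .
\end{equation}
\end{prop}

From it we shall obtain the theorem of~\cite{CFLV17}. We write $a_+=\max\{a,0\}$.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Main result.} Assume~\eqref{eq:coercive} and A-1.
\begin{itemize}
\item[(i)] For every $R>0$ the limit~\eqref{eq:defF} exists, and
\begin{align}
F_d(R)&=\frac12\int_R^\infty\frac{(1-q(r))_+^2}{r^{d-1}}\,\de r\label{eq:F}\\
&=\frac12\int_{\min\{R,\Rs\}}^{\Rs}\bigl(r^{d-1}v'(r)^2-2v'(r)-\varphi_d'(r)\bigr)\,\de r .\label{eq:Fexpanded}
\end{align}
\item[(ii)] We have $F_d\in C^2(0,\infty)$ and $F_d(\Rs)=F_d'(\Rs)=F_d''(\Rs)=0$, while
\begin{equation}\label{eq:jump}
\lim_{R\uparrow\Rs}F_d'''(R)=-\frac{q'(\Rs)^2}{\Rs^{d-1}},\qquad\lim_{R\downarrow\Rs}F_d'''(R)=0 .
\end{equation}
Hence the transition is of third order exactly when $q'(\Rs)>0$. This holds when `strictly increasing' is read as $q'>0$, as it is in~\cite{CFLV17}.
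\end{itemize}
\end{minipage}}
\medskip

Part (ii) follows from part (i), as noted in~\cite{CFLV18}. Indeed,
\[
F_d'(R)=-\tfrac12R^{1-d}(1-q(R))_+^2 .
\]
This function is $C^1$, because $a\mapsto a_+^2$ is, and it vanishes on $[\Rs,\infty)$. Now differentiate it twice for $R<\Rs$. Every term except $-R^{1-d}q'(R)^2$ contains the factor $1-q(R)$, which vanishes at $\Rs$. This gives~\eqref{eq:jump}.

\paragraph{Remark.} In~\cite{CFLV17} the monotonicity of $q$ is spelled out as $v''(r)>(1-d)v'(r)/r$ for $r>0$, which says that $q'>0$. The strict inequality between the two limits asserted there is then contained in~\eqref{eq:jump}. It can fail if $q$ is strictly increasing only in the order sense. For example, $v'(r)=3r-3r^{d+1}+r^{2d+1}$ gives $q(r)=1-(1-r^d)^3$ and $\Rs=1$, and then $F_d(R)\sim\frac{d^6}{14}(1-R)^7$ as $R\uparrow1$. A similar weakening for critical Hermitian matrix models is pointed out in~\cite{CFLV19}.

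\section{Free energy from averages over rotations}\label{sec:proof}

We first prove the Proposition, by two matching bounds, and then part (i). The only electrostatic fact that we need is Newton's theorem: if $\langle\cdot\rangle$ denotes the uniform average over unit vectors $\omega\in\R^d$, then
\begin{equation}\label{eq:newton}
\bigl\langle\Phi_d(r\omega-y)\bigr\rangle=\varphi_d(\max\{r,|y|\})\qquad(r\ne|y|).
\end{equation}
For $r<|y|$ this is the mean value property of harmonic functions. The case $r>|y|$ follows because, for unit vectors $\omega$ and $\omega'$, the expression
\begin{equation}\label{eq:cosine}
|r\omega-s\omega'|^2=(r-s)^2+rs\,|\omega-\omega'|^2
\end{equation}
is symmetric in $r$ and $s$.

\subsection{Lower bound: adding one charge at a time}\label{sub:lower}

Fix $x_1,\dots,x_k$. By Jensen's inequality and~\eqref{eq:newton}, for all but finitely many $r>0$,
\[
\Bigl\langle\e^{-\beta\sum_{j\le k}\Phi_d(r\omega-x_j)}\Bigr\rangle
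\ge\e^{-\beta\sum_{j\le k}\varphi_d(\max\{r,|x_j|\})}\ge\e^{-\beta k\varphi_d(r)} .
\]
Use this to integrate out $x_N$, then $x_{N-1}$, and so on, in polar coordinates. The result is
\begin{equation}\label{eq:product}
\ZZ_{N,\beta}(R)\ge\prod_{k=0}^{N-1}\int_{B_R}\e^{-\beta(k\Phi_d(x)+NV(x))}\,\de x .
\end{equation}
Equivalently,
\[
\frac{\log\ZZ_{N,\beta}(R)}{\beta N^2}\ge\int_0^1g_N(t)\,\de t,\qquad
g_N(t)=\frac1{\beta N}\log\int_{B_R}\e^{-\beta(\lfloor Nt\rfloor\Phi_d(x)+NV(x))}\,\de x .
\]
Restricting the last integral to any closed ball $A\subset B_R\setminus\{0\}$ of positive radius gives $g_N(t)\ge-\max_{x\in A}w_t(|x|)-C_A/N$, with $C_A$ independent of $t$ and $N$. So the $g_N$ are uniformly bounded below, and optimising over $A$ gives $\liminf_Ng_N(t)\ge-h_R(t)$. By Fatou's lemma,
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\frac{\log\ZZ_{N,\beta}(R)}{\beta N^2}\ge-\int_0^1h_R(t)\,\de t .
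\end{equation}

\subsection{Upper bound: rotating a copy of the gas}\label{sub:upper}

Once the singularity of the kernel is softened, a configuration has at least as much interaction energy with itself as with any rotated copy of itself. Averaging over the rotation gives a bound that involves only the radii.

\begin{lem}
For all $x_1,\dots,x_N\in\R^d$ and $\eps>0$,
\begin{equation}\label{eq:lemma}
\sum_{i\ne j}\Phi_d(x_i-x_j)+N\varphi_d(\eps)\ge\sum_{i,j}\varphi_d\bigl(\max\{|x_i|,|x_j|\}+\eps\bigr) .
\end{equation}
\end{lem}

\begin{proof}
Let $K(x)=\varphi_d\bigl(\sqrt{|x|^2+\eps^2}\bigr)$. Since $K\le\Phi_d$ and $K(0)=\varphi_d(\eps)$, the left side of~\eqref{eq:lemma} is at least $\sum_{i,j}K(x_i-x_j)$. We claim that, for every orthogonal matrix $O$,
\begin{equation}\label{eq:rotate}
\sum_{i,j}K(x_i-x_j)\ge\sum_{i,j}K(x_i-Ox_j) .
\end{equation}
The same inequality holds for each Gaussian $\e^{-u|x|^2}$, $u>0$, in place of $K$. Indeed, up to the factor $(\pi/4u)^{d/2}$, it is then the Cauchy--Schwarz inequality
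\[
\int f(z)^2\,\de z\ge\int f(z)f(O^{-1}z)\,\de z,\qquad f(z)=\sum_i\e^{-2u|z-x_i|^2} .
\]
Constant kernels give equality. The claim therefore follows from
\[
K(x)=K(0)+\frac1{2\Gamma(d/2)}\int_0^\infty\bigl(\e^{-u|x|^2}-1\bigr)\,\e^{-u\eps^2}u^{d/2-2}\,\de u .
\]
(The integral converges for all $d\ge1$. The two sides agree at $x=0$, and both have derivative $-\frac12(|x|^2+\eps^2)^{-d/2}$ with respect to $|x|^2$.)

Now average~\eqref{eq:rotate} over a uniformly distributed $O$. Write $x_i=|x_i|\omega_i$ with $|\omega_i|=1$. Given $i$ and $j$, let $r\ge s$ be the two radii $|x_i|,|x_j|$, and put $a=r+\eps$ and $b=rs/a\le s$. Then $ab=rs$ and $a-b\ge r-s+\eps$, so~\eqref{eq:cosine} gives
\[
|x_i-Ox_j|^2+\eps^2\le|a\,O\omega_j-b\,\omega_i|^2 .
\]
Hence $K(x_i-Ox_j)\ge\Phi_d(a\,O\omega_j-b\,\omega_i)$. By~\eqref{eq:newton}, the average of the right side is $\varphi_d(a)=\varphi_d(r+\eps)$, as required.
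\end{proof}

If $r_1\le\dots\le r_N$ are the ordered radii, the right side of~\eqref{eq:lemma} is $\sum_k(2k-1)\varphi_d(r_k+\eps)$. We set aside a fraction $\eps\le\frac12$ of the trap to make the integrals converge, and define
\[
w_t^\eps(r)=t\varphi_d(r+\eps)+(1-\eps)v(r),\qquad h_R^\eps(t)=\min_{x\in B_R}w_t^\eps(|x|) .
\]
By~\eqref{eq:growth}, the $w_t^\eps$ are uniformly bounded below and tend to $+\infty$ with $r$. For any configuration in $B_R$, the Lemma gives
\begin{align*}
E_d+\frac N2\varphi_d(\eps)-\eps N\sum_kV(x_k)
&\ge\sum_k\Bigl[\bigl(k-\tfrac12\bigr)\varphi_d(r_k+\eps)+(1-\eps)Nv(r_k)\Bigr]\\
&=N^2\sum_k\int_{(k-1)/N}^{k/N}w_t^\eps(r_k)\,\de t\ \ge\ N^2\int_0^1h_R^\eps(t)\,\de t .
\end{align*}
As soon as $\eps\beta N\ge1$ we have $\e^{-\eps\beta NV}\le\e^{-V}$, and therefore
\begin{equation}\label{eq:upper}
\ZZ_{N,\beta}(R)\le\exp\Bigl(-\beta N^2\int_0^1h_R^\eps(t)\,\de t\Bigr)\,
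\Bigl(\e^{\beta\varphi_d(\eps)/2}\int_{\R^d}\e^{-V(x)}\,\de x\Bigr)^N .
\end{equation}

As $\eps\downarrow0$, $w_t^\eps$ increases to $w_t$, so $h_R^\eps(t)$ increases to some $\ell\le h_R(t)$. The sets $\{x\in B_R:w_t^\eps(|x|)\le\ell\}$ are nonempty, compact and nested. At a common point $w_t(|x|)\le\ell$, so $\ell=h_R(t)$. Letting $N\to\infty$ and then $\eps\downarrow0$ in~\eqref{eq:upper}, we obtain by monotone convergence
\[
\limsup_{N\to\infty}\frac{\log\ZZ_{N,\beta}(R)}{\beta N^2}\le-\int_0^1h_R(t)\,\de t .
\]
Together with~\eqref{eq:lower}, this proves the Proposition.\qed

\subsection{Computation of the excess free energy}\label{sub:compute}

We have $w_t'(r)=(q(r)-t)\,r^{1-d}$, and $q$ is increasing. So $w_t$ decreases as long as $q(r)<t$, and increases afterwards. The wall raises its minimum by the part of the descent that lies beyond $R$:
\[
h_R(t)-h_\infty(t)=\int_R^\infty\frac{(t-q(r))_+}{r^{d-1}}\,\de r .
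\]
Integrate over $t$. Since $q\ge0$, the Proposition gives
\[
F_d(R)=\int_R^\infty\frac{\de r}{r^{d-1}}\int_0^1(t-q(r))_+\,\de t
=\frac12\int_R^\infty\frac{(1-q(r))_+^2}{r^{d-1}}\,\de r .
\]
This is~\eqref{eq:F}, and expanding the square gives~\eqref{eq:Fexpanded}. The proof of the main result is complete.\qed

\paragraph{Remark.} Sections~\ref{sub:lower} and~\ref{sub:upper} take the place of results that~\cite{CFLV17} quotes from the literature. Those results say that the left side of~\eqref{eq:free} is the minimum of
\[
\mathcal E_d[\varrho]=\frac12\iint\Phi_d(x-y)\,\de\varrho(x)\,\de\varrho(y)+\int V\,\de\varrho
\]
over probability measures on $B_R$, and that the minimiser is unique, hence radial. If they are granted, both subsections can be skipped. Let $r(t)$ be the $t$-quantile of $|x|$ under a radial measure $\varrho$. Newton's theorem, which also holds for equal radii, gives
\[
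\mathcal E_d[\varrho]=\iint_{0<s<t<1}\varphi_d(r(t))\,\de s\,\de t+\int_0^1v(r(t))\,\de t=\int_0^1w_t(r(t))\,\de t .
\]
Under A-1 the minimiser of $w_t$ on $r\le R$ is nondecreasing in $t$, so it is itself a quantile function. Thus $\min\mathcal E_d=\int_0^1h_R(t)\,\de t$, and Section~\ref{sub:compute} finishes the proof.

\section{Quadratic confinement}\label{sec:jellium}

For the jellium trap $v(r)=r^2/2$ we have $q(r)=r^d$ and $\Rs=1$. The charge with label $t$ settles at radius $\min\{t^{1/d},R\}$. When $R<1$, the labels $t<R^d$ correspond to a uniformly filled ball, and the remaining fraction $1-R^d$ stops at the wall. This is the constrained equilibrium measure of~\cite{CFLV17}, which appears here as a by-product. For $R\le1$, formula~\eqref{eq:F} becomes
\[
F_d(R)=\frac12\Bigl(\varphi_d(R)-\varphi_d(1)+R^2-1+\frac{1-R^{d+2}}{d+2}\Bigr),
\]
so that $F_d(R)\sim\frac{d^2}6(1-R)^3$ as $R\uparrow1$. For $d=2$ we recover the function $\frac18(4R^2-R^4-4\log R-3)$ found for the Ginibre ensemble in~\cite{Cunden16}.

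\section{Conclusions}\label{sec:concl}

To leading order, the free energy of a radial Coulomb gas is that of independent particles in the potentials $w_t$. This gives a simple reading of the exponent $3$. Suppose that $q'(\Rs)>0$ and put the wall at $\Rs-\delta$. It stops the particles with $t>q(\Rs-\delta)$, which form a fraction of order $\delta$. A typical one is displaced by a distance of order $\delta$ from a nondegenerate minimum of $w_t$, at a cost of order $\delta^2$. The total cost is of order $\delta^3$.

We end with two remarks on the scope of the argument.
\begin{enumerate}
\item[(i)] The Proposition requires neither smoothness nor monotonicity of $v$. Formula~\eqref{eq:free} therefore also gives the constrained free energy when the gas occupies one or several concentric shells, a case outside Assumptions A-1.
\item[(ii)] The comparison~\eqref{eq:rotate} holds for any bounded positive mixture of Gaussians, including softened Riesz kernels. The reduction to one particle, however, depends on Newton's theorem and on the isotropy of the trap and the wall. We do not know a comparably short argument for other kernels or for non-isotropic traps.
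\end{enumerate}

\end{document}
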